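\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\seed}{\Sigma}
\newcommand{\var}{\mathcal{A}}
\newcommand{\mut}{\mathrm{mut}}
\newcommand{\dil}{\mathrm{Dil}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spec}{\mathrm{Spec}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof that trees have no mysterious points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of a cluster variety is deep if it lies outside every cluster torus, and mysterious if, in addition, no nontrivial cluster dilation fixes it. Neville and Simental proved that there are no mysterious points when the mutable part of some seed is a tree. We give a short proof that treats all orientations and all frozen variables at once. It rests on one identity between cluster variables and a count of the edges of a forest, and it describes the deep locus explicitly. A variant of the identity also recovers their counterexample to the no mysterious points conjecture.
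\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a cluster algebra \cite{FZ} and let $\var=\Spec(A)$ be its cluster variety. Each seed gives an open torus in $\var$, namely the set where none of its variables vanish. The points missed by all of these tori are called \emph{deep}. The \emph{cluster dilation group}, formed by the automorphisms of $A$ that rescale every cluster variable, acts freely on each torus, so a point with nontrivial stabilizer is deep. A deep point with trivial stabilizer is called \emph{mysterious}.

Castronovo, Gorsky, Simental and Speyer conjectured that locally acyclic skew-symmetric cluster varieties have no mysterious points \cite[Conjecture 1.1]{CGSS}. This is known in the following cases, among others.
\begin{enumerate}
\item Simply-laced finite type, and the top positroid strata of $\mathrm{Gr}(2,n)$ and $\mathrm{Gr}(3,n)$ \cite{CGSS}.
\item Locally acyclic surface type \cite{Tyler}, building on the description of deep points in \cite{BM}. The paper \cite{Tyler} also treats the remaining finite types.
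\item Trees \cite{NS}.
\end{enumerate}
The purpose of this note is to give a simpler proof of the last result.

\begin{theorem}[{Neville--Simental \cite[Theorem 1.1]{NS}}]\label{thm:trees}
If the mutable part of some seed of $\var$ is a tree, then no point of $\var$ is mysterious.
\end{theorem}

Here a tree has no parallel arrows. Its orientation, and the arrows to and from frozen vertices, are arbitrary.

The proof in \cite{NS}, which is the only earlier one we know, is an induction on the rank that has to stay within the class of trees. It first passes to a bipartite orientation and, using \cite[Corollary 3.19]{CGSS}, to special frozen variables. It then freezes one vertex at a time, using a localization result from \cite{Muller} and comparing stabilizers before and after. Four cases are needed to find either a vertex to freeze or a stabilizing element, and the last involves an extremal edge in a rooted tree.

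Our observation is that the quiver need not remain a tree. Fix a point $p$. Only the arrows at vertices whose variables vanish at $p$ matter, and mutations that are not next to such a vertex leave its arrows alone. Suppose that some mutable vertex is joined to the vanishing vertices by exactly one arrow. Then at most two mutations remove one vanishing vertex without disturbing the others. When no more can be removed, a count of edges shows that the remaining vanishing vertices, if any, outnumber their mutable neighbors. Their variables can then be rescaled, since there are more unknowns than equations.

This argument makes no preliminary reduction, freezes no vertex, and uses the tree hypothesis only through acyclicity and the edge count. Beyond the basic definitions it needs two standard facts, both also used in \cite{NS}: the equations of the dilation group and the presentation of an acyclic cluster algebra.

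\begin{example}
Take the quiver with arrows $1\to2$, $3\to 2$, $2\to4$ and no frozen vertices, and write $x_k'$ for the variable obtained by mutating at $k$. Consider a point with $(x_1,x_2,x_3,x_4)=(0,-1,1,1)$ and $x_1'=0$. Mutating at $2$ and then at $1$ gives a cluster with values $(-1,-1,1,1)$, so the point is not deep. The new quiver is an oriented $4$-cycle, which does no harm. Now consider a point with $(x_1,x_2,x_3,x_4)=(0,-1,0,1)$ and $x_1'=x_3'=0$. The two vanishing vertices have only one neighbor, and the dilations $(s,1,s^{-1},1)$ fix the point.
\end{example}

Neville and Simental also showed that the conjecture fails in general. Running our computation with a multiple arrow gives a direct proof of this as well.

\begin{theorem}[{Neville--Simental \cite[Theorem 1.3]{NS}}]\label{thm:keys}
Let $a,b\geq2$ be coprime. The cluster variety of the quiver $3\xrightarrow{\,a\,}1\xleftarrow{\,b\,}2$ has mysterious points.
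\end{theorem}

\begin{remark}
Several ingredients have appeared before. Mutating at a neighbor of a vanishing vertex and then at the vertex itself is taken from Cases 2.1 and 2.2.2 of \cite[Section 3.3]{NS}, where it is done in two special configurations. The identity behind it is a form of the rank $2$ computation in the proof of the Laurent phenomenon \cite{FZ}. The edge count is the one Chapoton uses to show that a red-green tree has positive dimension \cite[Section 1.2]{Chapoton}. Removing vertices until a ``stopping set'' remains is familiar from erasure decoding \cite{stopping}. What we add is the invariant of Section \ref{sec:proof}, which allows the double mutation to be repeated inside one cluster algebra, whatever happens to the rest of the quiver.
\end{remark}

Section \ref{sec:cluster-varieties} fixes notation and states the facts we quote. Section \ref{sec:trees} proves Theorem \ref{thm:trees} in a sharper form and extends it to quivers with one unoriented cycle. Section \ref{sec:mysterious}, which is not needed for trees, proves Theorem \ref{thm:keys}.

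\section{Cluster varieties}\label{sec:cluster-varieties}

\subsection{Cluster algebras}
A \emph{seed} $\seed$ consists of a quiver $Q$ without loops or oriented $2$-cycles, and algebraically independent variables $x_1,\dots,x_{n+m}$ attached to its vertices. The vertices $1,\dots,n$ are \emph{mutable} and span the subquiver $Q^{\mut}$. The others are \emph{frozen}, and arrows between them are ignored. We write $b_{ik}$ for the number of arrows $i\to k$ minus the number of arrows $k\to i$.

The \emph{mutation} $\mu_k$ at a mutable vertex $k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels oriented $2$-cycles. It replaces $x_k$ by the variable $x_k'$ given by the \emph{exchange relation}
\begin{equation}\label{eq:exchange}
x_kx_k'=\prod_{i\to k}x_i+\prod_{k\to i}x_i,
\end{equation}
with one factor for each arrow. Vertices keep their labels under mutation. The \emph{cluster algebra} $A$ is the $\C$-algebra generated by the variables of all seeds reachable from $\seed$ by mutations, together with the inverses of the frozen variables. Below, ``seed'' always means one of these seeds.

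\subsection{Cluster varieties and the deep locus}
A point $p$ of $\var=\Spec(A)$ means a $\C$-algebra homomorphism $A\to\C$, written $f\mapsto f(p)$. For a seed $\seed'$ we put
\[
Z_p(\seed')=\{k : \text{the variable of $\seed'$ at $k$ vanishes at $p$}\}.
\]
Frozen variables are invertible, so this set consists of mutable vertices. The point $p$ lies in the \emph{cluster torus} of $\seed'$ if $Z_p(\seed')$ is empty, and it is \emph{deep} if $Z_p(\seed')$ is nonempty for every $\seed'$.

\subsection{The cluster dilation group}
The group $\dil(\var)$ consists of the $\C$-algebra automorphisms of $A$ that multiply each variable of each seed by a scalar. It is called the cluster automorphism group in \cite{CGSS}.

\begin{lemma}[{\cite[Lemma 2.3]{GSV}}]\label{lem:dil}
For $t\in(\C^\times)^{n+m}$, the map $x_i\mapsto t_ix_i$ extends to an element of $\dil(\var)$ if and only if $\prod_i t_i^{b_{ik}}=1$ for every mutable vertex $k$.
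\end{lemma}

A dilation that fixes a point of a cluster torus fixes all the variables of the corresponding seed, so it is the identity. Hence points with nontrivial stabilizer are deep.

\subsection{Acyclic case}
Assume in this subsection that $Q^{\mut}$ has no oriented cycle.

\begin{theorem}[{\cite[Corollary 1.21]{BFZ}}]\label{thm:BFZ}
The algebra $A$ is generated by $x_1,x_1',\dots,x_n,x_n'$ and $x_{n+1}^{\pm1},\dots,x_{n+m}^{\pm1}$, with defining relations \eqref{eq:exchange}.
\end{theorem}

A set of vertices is \emph{independent} if no arrow joins two of them. The next fact is well known (see \cite[Corollary 5.4]{Muller}), and we include its proof.

\begin{lemma}\label{lem:independent}
For every $p\in\var$, the set $Z_p(\seed)$ is independent.
\end{lemma}

\begin{proof}
Suppose that $i\to j$ is an arrow within $Z_p(\seed)$. In the exchange relation at $j$, the left side and the first monomial vanish at $p$, hence so does the second. This gives an arrow $j\to k$ within $Z_p(\seed)$. Repeating, we obtain an infinite directed path in $Q^{\mut}$, which is impossible.
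\end{proof}

\section{Tree cluster algebras}\label{sec:trees}

\subsection{Statement of the theorem}
For a set $J$ of mutable vertices, let $N(J)$ be the set of mutable vertices adjacent in $Q$ to a vertex of $J$. Theorem \ref{thm:trees} is the implication (a)$\Rightarrow$(c) below.

\begin{theorem}\label{thm:main}
Let $\seed$ be a seed such that $Q^{\mut}$ is a forest. For $p\in\var$ the following are equivalent.
\begin{enumerate}
\item[(a)] The point $p$ is deep.
\item[(b)] There is a set $J$ of mutable vertices such that $|N(J)|<|J|$ and $x_i(p)=x_i'(p)=0$ for all $i\in J$.
\item[(c)] The stabilizer of $p$ in $\dil(\var)$ is nontrivial.
\end{enumerate}
\end{theorem}

\subsection{Two mutations}
The following lemma holds in any seed, acyclic or not.

\begin{lemma}\label{lem:two}
Let $i,j$ be mutable vertices joined by exactly one arrow. Suppose that $x_i(p)=x_i'(p)=0$, and that $x_k(p)\neq0$ for every $k\neq i$ adjacent to $i$ or $j$. Mutate at $j$ and then at $i$. Then neither of the two new variables $x_j'$, $x_i''$ vanishes at $p$.
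\end{lemma}

\begin{proof}
Reversing all arrows changes no cluster variable, so we may assume that $i\to j$. The exchange relations at $i$ and $j$ are then
\[
x_ix_i'=P+x_jR,\qquad x_jx_j'=V+x_iU,
\]
where $P,R,U,V$ are monomials in the variables at the other neighbors of $i$ and $j$. None of these monomials vanishes at $p$. In particular $x_j(p)x_j'(p)=V(p)\neq0$.

Mutation at $j$ reverses $i\to j$ and adds an arrow $i\to k$ for each arrow $j\to k$. The two monomials at $i$ become $x_j'P$ and $RV$, and cancelling $2$-cycles divides both by $D=\gcd(P,V)$. Thus $Dx_ix_i''=x_j'P+RV$. Multiplying by $x_j$ gives
\[
Dx_ix_jx_i''=(V+x_iU)P+x_jRV=Vx_ix_i'+x_iUP.
\]
Cancelling $x_i$ in the domain $A$, we obtain
\begin{equation}\label{eq:identity}
Dx_jx_i''=Vx_i'+UP.
\end{equation}
At $p$ the right side equals $U(p)P(p)\neq0$, so $x_i''(p)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
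We have already seen that (c) implies (a).

The \emph{star} of a mutable vertex $i$ in a seed consists of the arrows at $i$, together with the variables at $i$ and at its neighbors. It determines the variable obtained by mutating at $i$. The following is immediate from the mutation rule:
\begin{equation}\label{eq:star}
\text{if $k$ is neither equal nor adjacent to $i$, then $\mu_k$ preserves the star of $i$.}
\end{equation}

\medskip\noindent\textbf{(a) implies (b).}
Call a seed $\seed'$ \emph{good} if every vertex of $Z_p(\seed')$ has the same star in $\seed'$ as in $\seed$. The seed $\seed$ is good. Choose a good seed $\seed'$ for which $J=Z_p(\seed')$ is as small as possible. Since $p$ is deep, $J$ is nonempty. Since $\seed'$ is good, $J\subseteq Z_p(\seed)$, and the arrows at $J$ and the variables $x_i'$ for $i\in J$ are the same for $\seed'$ as for $\seed$. By Lemma \ref{lem:independent}, $J$ is therefore independent in both quivers.

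\smallskip\noindent\emph{Step 1. We have $x_i'(p)=0$ for all $i\in J$.}
Otherwise $Z_p(\mu_i\seed')=J\setminus\{i\}$ for some $i\in J$. The seed $\mu_i\seed'$ is good by \eqref{eq:star}, contradicting minimality.

\smallskip\noindent\emph{Step 2. Every $j\in N(J)$ is joined to $J$ by at least two arrows.}
Suppose there is only one such arrow, with other end $i\in J$. Then no vertex of $J\setminus\{i\}$ is equal or adjacent to $i$ or $j$. So Lemma \ref{lem:two} applies in $\seed'$, and gives $Z_p(\mu_i\mu_j\seed')=J\setminus\{i\}$. The seed $\mu_i\mu_j\seed'$ is good by \eqref{eq:star} applied twice, again contradicting minimality.

\smallskip\noindent\emph{Step 3. We have $|N(J)|<|J|$.}
The arrows of $Q$ between $J$ and $N(J)$ form a forest on the nonempty vertex set $J\sqcup N(J)$. By Step 2,
\begin{equation}\label{eq:count}
2|N(J)|\ \leq\ \#\{\text{arrows between $J$ and $N(J)$}\}\ <\ |J|+|N(J)|.
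\end{equation}

\medskip\noindent\textbf{(b) implies (c).}
The linear equations $\sum_{i\in J}b_{ik}w_i=0$, for $k\in N(J)$, are fewer than the unknowns $w_i$. So they have a nonzero integer solution. The same equation holds trivially for every mutable $k\notin N(J)$. Put $t_i=2^{w_i}$ for $i\in J$ and $t_i=1$ for $i\notin J$. By Lemma \ref{lem:dil}, $t$ is a nontrivial dilation.

We check that $p$ and $t\cdot p$ agree on the generators in Theorem \ref{thm:BFZ}. They agree on every $x_k$, because either $t_k=1$ or $x_k(p)=0$. By \eqref{eq:exchange}, they then agree on $x_k'$ whenever $x_k(p)\neq0$. If $k\in J$, then $x_k'$ vanishes at both points. Finally, if $k\in Z_p(\seed)\setminus J$, then $k$ has no neighbor in $J$ by Lemma \ref{lem:independent}, so $t$ fixes $x_k'$. Hence $t\cdot p=p$. \hfill$\square$

\medskip
Since the forest hypothesis enters only through acyclicity and \eqref{eq:count}, the argument gives a little more.

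\begin{corollary}
Suppose that $Q^{\mut}$ is acyclic and becomes a forest after deleting one arrow. Then $\var$ has no mysterious points.
\end{corollary}

\begin{proof}
Let $p$ be deep and choose $J$ as above. Steps 1 and 2 are unchanged, and \eqref{eq:count} holds with $\leq$ in place of $<$. So either $|N(J)|<|J|$, and we finish as before, or every vertex of $N(J)$ is joined to $J$ by exactly two arrows. In the latter case put $t_i=-1$ for $i\in J$ and $t_i=1$ otherwise. This is a nontrivial dilation by Lemma \ref{lem:dil}, and the last paragraph of the proof above shows that it fixes $p$.
\end{proof}

This covers all skew-symmetric affine types. Type $\widetilde{A}$ is also covered by \cite{Tyler}, where the same change of signs is used for unpunctured surfaces.

\section{Mysterious points}\label{sec:mysterious}

With a multiple arrow, the conclusion of Lemma \ref{lem:two} about $x_i''$ is reversed. The next lemma, valid in any seed, replaces the rank $2$ localizations of \cite[Section 4]{NS}, where the possibility of a direct computation is mentioned.

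\begin{lemma}\label{lem:multiple}
Let $i,j$ be mutable vertices joined by $c\geq2$ arrows. Suppose that $x_i$ is the only variable of the seed that vanishes at $p$, and that $x_i'(p)=0$. Mutate at $j$ and then at $i$. Then the new variables satisfy $x_j'(p)\neq0$ and $x_i''(p)=0$.
\end{lemma}

\begin{proof}
As in Lemma \ref{lem:two}, we may write
\[
x_ix_i'=P+x_j^cR,\qquad x_jx_j'=V+x_i^cU,\qquad Dx_ix_i''=(x_j')^cP+RV^c,
\]
where $P,R,U,V$ and $D=\gcd(P,V^c)$ are monomials that do not vanish at $p$. The second relation gives $x_j'(p)\neq0$. Multiplying the third by $x_j^c/x_i$ and using the first two, we obtain
\[
Dx_j^cx_i''=V^cx_i'+P\cdot\frac{(V+x_i^cU)^c-V^c}{x_i}.
\]
The fraction is a polynomial divisible by $x_i^{c-1}$. So the right side vanishes at $p$, and $x_i''(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:keys}]
The choice of point and the divisibility argument follow \cite[Section 5]{NS}. By Theorem \ref{thm:BFZ} there is a point $p$ at which $x_1=x_1'=0$, $x_2^bx_3^a=-1$, $x_2'=x_2^{-1}$ and $x_3'=x_3^{-1}$. Every dilation has $t_1^a=t_1^b=1$, so $t_1=1$. A dilation fixing $p$ also has $t_2=t_3=1$. Thus the stabilizer of $p$ is trivial.

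Mutation changes an entry of the matrix $(b_{ik})$ either by a sign or by adding a multiple of an entry in the same column. As it is an involution, it preserves the greatest common divisor of each column. Here these divisors are $1,b,a$. So in every seed $b_{12}$ and $b_{13}$ are coprime and are multiples of $b$ and $a$ respectively. Neither can be $0$, so both have absolute value at least $2$.

Consider the following property of a seed $\seed'$:
\[
Z_p(\seed')=Z_p(\mu_1\seed')=\{1\}.
\]
It holds for the initial seed and is clearly preserved by $\mu_1$. It is preserved by $\mu_2$ and $\mu_3$ by Lemma \ref{lem:multiple}. So it holds for every seed, and $p$ is deep.
\end{proof}

\end{document}
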